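\documentclass[12pt,leqno]{amsart}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{conventions}[para]{Conventions}
\newtheorem{definitions}[para]{Definitions}
\newtheorem{defrem}[para]{Definition and Remarks}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\numberwithin{equation}{para}
\newtheorem{claim}[equation]{}

\newcommand\FF{{\bf F}}
\newcommand\ZZ{{\bf Z}}
\newcommand\QQ{{\bf Q}}
\newcommand\rk{\operatorname{rk}_2}
\newcommand\inter{\operatorname{int}}
\newcommand\chibar{\overline\chi}
\newcommand\cale{{\mathcal E}}
\newcommand\calf{{\mathcal F}}
\newcommand\tE{\widetilde{\mathcal E}}
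\newcommand\tQ{\widetilde Q}
\newcommand\hR{\widehat R}
\newcommand\hU{\widehat U}

\begin{document}

\title[Actualizing subgroups with linear bounds]{Actualizing subgroups of 3-manifold groups with linear homology bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finitely generated, freely indecomposable subgroup of the fundamental group of a simple $3$-manifold $Y$, and write $\eta=\dim H_1(A;\FF_2)$. Guzman and Shalen proved that if $Y$ has boundary, or has enough mod $2$ homology, then $A$ is carried by a compact submanifold $Z$ with non-empty incompressible boundary, such that $\chi(Z)\ge1-\eta$ and $\dim H_1(Z;\FF_2)$ is bounded by a quadratic function of $\eta$.

We give a short proof, which uses neither the characteristic submanifold nor books of $I$-bundles. It yields the linear bound $\dim H_1(Z;\FF_2)\le5\eta-5$, and for closed $Y$ it requires only that $\dim H_1(Y;\FF_2)\ge\max(3,5\eta-2)$.
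\end{abstract}

\maketitle

\section{Introduction}

The main theorem of Guzman and Shalen's paper \cite{GS} places a freely indecomposable subgroup of a $3$-manifold group inside a submanifold whose homology is controlled by that of the subgroup. We recall their terminology. A compact, orientable, irreducible, boundary-irreducible $3$-manifold is {\it simple} if its fundamental group is infinite and contains no copy of $\ZZ^2$. A closed surface in a $3$-manifold is {\it incompressible} if each component is $\pi_1$-injective and none is a sphere. A {\it freely indecomposable} group is a group, other than $1$ and $\ZZ$, which is not a non-trivial free product. A connected subspace $Z$ of $Y$ {\it carries} a subgroup $A\le\pi_1(Y)$ if the image of $\pi_1(Z)$ contains a conjugate of $A$. We write $\chibar=-\chi$ and $\rk(\,\cdot\,)=\dim H_1(\,\cdot\,;\FF_2)$.

In its full form \cite[Theorem 7.9]{GS}, the theorem reads as follows.

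\begin{TheoremA}[Guzman--Shalen]
Let $A$ be a finitely generated, freely indecomposable subgroup of the fundamental group of a simple $3$-manifold $Y$, and put $\eta=\rk(A)$. If $Y$ is closed, assume that $\rk(Y)\ge3\eta^2-4\eta+4$. Then some compact, connected $3$-manifold $Z\subset\inter Y$, whose boundary is non-empty and incompressible in $Y$, carries $A$ and satisfies
$$0\le\chibar(Z)\le\eta-1,\qquad \rk(Z)\le3\eta^2-4\eta-3\chibar(Z)^2+3\chibar(Z)+1.$$
In particular, $\rk(Z)\le3\eta^2-4\eta+1$.
\end{TheoremA}

The purpose of this paper is to give a simpler proof. The argument establishes the following stronger statement, which is proved below as Theorem \ref{main}.

\begin{TheoremB}
In Theorem A, the hypothesis for closed $Y$ may be weakened to $\rk(Y)\ge\max(3,5\eta-2)$, and $Z$ may be chosen so that
$$1\le\chibar(Z)\le\eta-1,\qquad\rk(Z)\le5\eta-4-\chibar(Z).$$
\end{TheoremB}

To see that this contains Theorem A, observe that for every integer $\eta$ we have $3\eta^2-4\eta+4\ge3$ and
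$$(3\eta^2-4\eta+4)-(5\eta-2)=3(\eta-1)(\eta-2)\ge0,$$
and that for $1\le c\le\eta-1$ we have
$$5\eta-4-c\le5\eta-5=3\eta^2-4\eta+1-3(\eta-1)(\eta-2)\le3\eta^2-4\eta+1-3c(c-1).$$

Linear hypotheses on $\rk(Y)$ appear in the earlier work of Agol, Culler and Shalen \cite{ACS} and of Culler and Shalen \cite{CS}. Those papers pass from a genus-$g$ surface subgroup to an embedded incompressible surface of genus at most $g$. Their constants are better than ours, but they do not produce a submanifold carrying the subgroup.

The proofs in \cite{ACS}, \cite{CS} and \cite{GS} all use Papakyriakopoulos's tower \cite{Papa}, in the two-sheeted form due to Shapiro and Whitehead \cite{ShW}, and so does ours. At each stage of the descent one has a two-sheeted covering $\tQ\to Q$, with deck transformation $\tau$, and a submanifold $R\subset\tQ$ carrying $A$. Each $\tau$-orbit of components of $R\cap\tau R$ may add a generator to the first homology of the image of $R$. As is observed in \cite[Section 6]{GS}, the components of negative Euler characteristic are paid for by a drop in $\chibar$. The difficulty lies with the remaining components, which are solid tori. Guzman and Shalen control these by deriving, from the characteristic submanifold, a canonical splitting of $R$ into an acylindrical part and a book of $I$-bundles, and following this splitting through the self-identifications of $R$. Their estimate loses a multiple of $\eta$ each time $\chibar$ drops, and is therefore quadratic.

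We make two changes. First, we arrange that $A$ {\it fills} each manifold of the tower, in the sense that it is carried by no essentially smaller submanifold. The image of $R$ then generates $\pi_1(Q)$, and there is no need to determine its topology. Second, we replace $\rk$ by a quantity that the solid tori cannot increase. The cores of a system of disjoint essential annuli in a simple manifold $N$ determine finitely many conjugacy classes of ``axes'' in $\pi_1(N)$. Add the number of these classes to the dimension of the space of homomorphisms $\pi_1(N)\to\FF_2$ that kill the stabilizers of the axes, and let $\rho(N)$ be the maximum of this sum over all systems. Counting curves on $\partial N$ gives
$$\rk(N)\le\rho(N)\le\rk(N)+3\chibar(N).$$
Informally, a generator contributed by a solid torus either conjugates two axes or stabilizes one, and in neither case does it increase the sum. The precise statement, Proposition \ref{key}, is that
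$$\chibar(Q)\le\chibar(R)\quad\text{and}\quad\rho(Q)+\chibar(Q)\le\rho(R)+\chibar(R).$$
At the top of the tower we have $\rk\le\eta$ and $\chibar\le\eta-1$, hence $\rho+\chibar\le5\eta-4$. This bound descends with no loss.

The proof quotes only classical results, listed in \ref{classical}, and nothing from \cite{GS} or \cite{ACS}. Several auxiliary steps are nevertheless versions of known arguments. Lemma \ref{growth} is due to Shalen and Wagreich \cite{SW}; its use for detecting infinite index follows \cite{SW} and \cite[Proposition B]{GS}, and its use in a tower follows \cite{ACS}. Lemma \ref{compress} is a form of the surgery lemma of \cite[Section 2]{GS}. Lemma \ref{position} is a relative version of \cite[Lemma 4.1]{ACS}. The complexity in Section \ref{tower section} is a variant of the degree of singularity used in \cite{ACS}, and the count of boundary curves also occurs in \cite[Section 4]{GS}.

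Section \ref{prelim section} collects background. Filling subgroups are treated in Section \ref{filling section}, and the invariant $\rho$ in Section \ref{axes section}. Sections \ref{position section} and \ref{pushing section} deal with a single two-sheeted covering, and Section \ref{tower section} completes the proof.

\section{Preliminaries}\label{prelim section}

\begin{conventions}
We work in the PL category. Surfaces and $3$-manifolds are orientable, and covering spaces and irreducible manifolds are connected. A connected subspace is {\it $\pi_1$-surjective} if its inclusion induces a surjection of fundamental groups. Recall that $\chibar(\partial N)=2\chibar(N)$ for every compact $3$-manifold $N$.
\end{conventions}

\begin{para}\label{classical}
We use the Kurosh subgroup theorem, and the loop and sphere theorems with their standard consequences \cite{Hempel}. In particular, an irreducible $3$-manifold with infinite fundamental group is aspherical, and its group is torsion-free. We also use the following four results.
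\begin{enumerate}[(a)]
\item (Meeks--Simon--Yau \cite[Theorem 3]{MSY}.) Every covering space of an irreducible $3$-manifold is irreducible.
\item (Scott \cite{Scott}.) A connected $3$-manifold $M$ with finitely generated fundamental group contains a compact, connected $3$-manifold $C$ such that $\pi_1(C)\to\pi_1(M)$ is an isomorphism. Thus $\pi_1(M)$ is finitely presented. If $M$ is irreducible, then by adding balls we may take $C$ to be irreducible.
\item (Haken; see \cite[Theorem III.20]{Jaco}.) In a compact, irreducible $3$-manifold there is an upper bound on the size of a family of disjoint, pairwise non-parallel, closed, connected, incompressible surfaces.
\item (Waldhausen \cite[Proposition 3.1, Lemma 5.3, Proposition 5.4]{Wald}.) Let $W$ be an irreducible $3$-manifold whose boundary is compact and incompressible. Let $S\subset W$ be a compact, connected, properly embedded, $\pi_1$-injective surface other than a sphere. If $S$ is homotopic rel $\partial S$ into $\partial W$, then $S$ is parallel to a subsurface of $\partial W$. In particular, if $F$ is a closed, connected surface, every closed, connected, incompressible surface in $F\times[0,1]$ is isotopic to a level surface.
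\end{enumerate}
\end{para}

\begin{defrem}
A {\it piece} of an irreducible $3$-manifold $M$ is a compact, connected $3$-manifold $T\subset\inter M$ whose boundary, possibly empty, is incompressible in $M$. A piece is irreducible, boundary-irreducible and $\pi_1$-injective, so a piece of a simple manifold is simple. By \ref{classical}(a), so is a finite covering of a simple manifold. When a piece $T$ carries a subgroup $A$, we choose base points and paths so that $A\le\pi_1(T)\le\pi_1(M)$.

The boundary components of a simple manifold $N$ have genus at least $2$. Hence $\chibar(N)\ge1$ if $\partial N\ne\emptyset$, while $\chibar(N)=0$ if $N$ is closed.
\end{defrem}

\begin{lemma}[cf. {\cite[Lemma 1.5]{SW}}]\label{growth}
If $N$ is a closed simple manifold and $N'\to N$ is a regular covering with group $(\ZZ/2\ZZ)^2$, then $\rk(N')\ge2\rk(N)-3$.
\end{lemma}

\begin{proof}
Put $G=\pi_1(N)$ and $r=\rk(N)$. By duality, $H^1(G;\FF_2)$ and $H^2(G;\FF_2)$ both have dimension $r$. Let $\Lambda\cong\FF_2[x,y]/(x^2,y^2)$ be the group algebra of the deck group, and $I=(x,y)$ its augmentation ideal. The $G$-modules $I^2$, $I/I^2$ and $\Lambda/I$ are trivial, of dimensions $1$, $2$ and $1$. The exact sequence
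$$H^0(G;I/I^2)\to H^1(G;I^2)\to H^1(G;I)\to H^1(G;I/I^2)\to H^2(G;I^2)$$
gives $\dim H^1(G;I)\ge(r-2)+(2r-r)=2r-2$. Now use the exact sequence $H^0(G;\Lambda/I)\to H^1(G;I)\to H^1(G;\Lambda)$, whose last term is $H^1(N';\FF_2)$.
\end{proof}

\begin{lemma}\label{cyclic}
Let $N$ be simple, and let $L\le\pi_1(N)$ be finitely generated, with $\dim H_1(L;\QQ)\le1$. If $N$ is closed, assume that $\rk(N)\ge\max(3,\rk(L)+2)$. Then $L$ is trivial or infinite cyclic.
\end{lemma}

\begin{proof}
If $N$ is closed, some surjection $\pi_1(N)\to(\ZZ/2\ZZ)^2$ kills $L$, and by Lemma \ref{growth} the associated covering satisfies the same hypothesis as $N$. By iteration, $L$ has infinite index. So in all cases the covering of $\inter N$ defined by $L$ is non-compact, and \ref{classical}(a),(b) give $L\cong\pi_1(C)$, where $C$ is compact and irreducible and $\partial C\ne\emptyset$. If $L\ne1$ then $\partial C$ contains no sphere. By duality its total genus is at most $\dim H_1(C;\QQ)\le1$, so it is a torus. This torus is compressible, since $L$ contains no $\ZZ^2$. Hence $C$ is a solid torus.
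\end{proof}

\section{Filling subgroups}\label{filling section}

From now on, $A$ denotes a finitely generated, freely indecomposable group.

\begin{definitions}
Let $N$ be simple. A subgroup $A\le\pi_1(N)$ {\it fills} $N$ if every piece of $N$ that carries $A$ is $\pi_1$-surjective.

A compact, connected polyhedron $P$ in the interior of a $3$-manifold $M$ {\it holds} a subgroup $A\le\pi_1(M)$ if the inclusion $A\to\pi_1(M)$ factors, up to conjugation, through $\pi_1(P)\to\pi_1(M)$. For a piece, holding $A$ is the same as carrying $A$.
\end{definitions}

\begin{lemma}\label{exists}
If $M$ is simple and $A\le\pi_1(M)$, then $M$ has a piece $N$ which carries $A$ and is filled by $A$.
\end{lemma}

\begin{proof}
If some closed, connected, incompressible surface in $\inter M$ carries $A$, let $N$ be a regular neighborhood of it. By \ref{classical}(d), every piece of $N$ is $\pi_1$-surjective.

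Suppose there is no such surface. Consider families $\calf$, possibly empty, of disjoint, pairwise non-parallel, closed, connected, incompressible surfaces in $\inter M$ such that some component of $\inter M-\bigcup\calf$ carries $A$. By \ref{classical}(c) we may choose $\calf$ of maximal size. Removing open collars from the component in question gives a piece $N$ carrying $A$.

Let $T$ be a piece of $N$ that carries $A$, and let $S$ be a component of $\partial T$. By maximality, $S$ cobounds a product in $M$ with a member of $\calf$. This product contains at least one component of $\partial N$, so by \ref{classical}(d), $S$ cobounds a product $B_S\subset N$ with a component of $\partial N$. We cannot have $T\subset B_S$, because $S$ does not carry $A$. Thus $N$ is obtained from $T$ by attaching the collars $B_S$, and $T$ is $\pi_1$-surjective.
\end{proof}

\begin{lemma}\label{compress}
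Let $M$ be an irreducible $3$-manifold, and let $P\subset\inter M$ be a compact, connected $3$-manifold that holds $A\le\pi_1(M)$. Then $A$ is carried by a piece $T$ of $M$ such that $P$ carries $\pi_1(T)$. If $\partial P$ has no sphere component, then also $\chibar(T)\le\chibar(P)$.
\end{lemma}

\begin{proof}
We modify $P$ repeatedly. A sphere component of $\partial P$ bounds a ball in $M$, which does not contain $P$ since $A\ne1$; add this ball to $P$. If $\partial P$ has no sphere component and is not incompressible, the loop theorem provides a compressing disk $D$ with $D\cap\partial P=\partial D$. If $D$ lies outside $P$, add a $2$-handle along it. If $D\subset P$, cut $P$ along it. In the latter case $\pi_1(P)$ has the form $\pi_1(P_1)*\pi_1(P_2)$ or $\pi_1(P_1)*\ZZ$, where the $P_i$ are the resulting components. By the Kurosh theorem, the copy of $A$ in $\pi_1(P)$ is conjugate into some $\pi_1(P_i)$, and we replace $P$ by that $P_i$.

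After each move the manifold still holds $A$, and the image of its fundamental group has not grown. A compression lowers the sum of the squares of the genera of the boundary components, while adding a ball preserves this sum and removes a boundary component. The process therefore ends with a piece $T$. Finally, no move increases the sum of $\chibar(S)$ over the non-spherical boundary components $S$. This gives the last assertion.
\end{proof}

\begin{corollary}\label{fill}
Suppose that $A$ fills a simple manifold $N$, and that a polyhedron $P\subset\inter N$ holds $A$. Then $P$ is $\pi_1$-surjective. If $P$ is a $3$-manifold with no sphere in its boundary, then $\chibar(N)\le\chibar(P)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{compress} to a regular neighborhood of $P$. The resulting piece $T$ is $\pi_1$-surjective, and hence so is $P$. Since $T$ and $N$ are aspherical and have the same group, $\chibar(N)=\chibar(T)$.
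\end{proof}

\section{Annuli and axes}\label{axes section}

\begin{defrem}\label{annuli}
Let $N$ be simple. A properly embedded annulus in $N$ is {\it essential} if it is $\pi_1$-injective and not boundary-parallel. An {\it annulus system} is a finite, possibly empty, disjoint union of essential annuli. We need two standard observations.
\begin{enumerate}[(a)]
\item {\it An essential annulus $E$ meets every $\pi_1$-surjective subpolyhedron of $N$.} This is clear if $E$ does not separate. If $E$ separates and one side is $\pi_1$-surjective, then by van Kampen's theorem $\pi_1(E)$ maps isomorphically to the group of the other side. That side is then a solid torus in which $E$ is longitudinal, so $E$ is boundary-parallel.
\item {\it Given finitely many disjoint boundary-parallel annuli in $N$, there is a compact submanifold $N'\subset N$ which misses them and whose inclusion is a homotopy equivalence.} Indeed, since $\pi_1(N)$ is not cyclic, any two of the regions of parallelism are nested or disjoint. Remove small open neighborhoods of the maximal ones.
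\end{enumerate}
\end{defrem}

\begin{defrem}
Call two infinite cyclic subgroups of a group $G$ equivalent if they intersect non-trivially. An {\it axis} of $G$ is an equivalence class. The group $G$ acts on its axes by conjugation, and we write $G_x$ for the stabilizer of an axis $x$. The axes of a subgroup of $G$ form a subset of the axes of $G$.

Let $G$ be finitely generated, and let $X$ be a union of finitely many orbits of axes. Let $D(G,X)$ be the vector space of pairs $(\phi,u)$, where $\phi:G\to\FF_2$ is a homomorphism and $u:X\to\FF_2$ is a function with
$$u(gx)=u(x)+\phi(g)\qquad\text{for all }g\in G,\ x\in X.$$
Put $d(G,X)=\dim D(G,X)$. The kernel of $(\phi,u)\mapsto\phi$ consists of the functions constant on orbits, and its image consists of the homomorphisms that kill all the stabilizers. Hence
\begin{equation}\label{formula}
d(G,X)=|X/G|+\dim\{\phi:\phi(G_x)=0\text{ for all }x\in X\}.
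\end{equation}
(For $X\ne\emptyset$, the quotient of $D(G,X)$ by the constant functions is the first relative cohomology of a group pair, as in \cite{BE}. We will not need this.)

An annulus system $\cale$ in a simple manifold $N$ determines a set $X(\cale)$ of axes of $\pi_1(N)$: those of the elements freely homotopic to core curves of $\cale$. We define
$$\rho(N)=\max_{\cale}\ d(\pi_1(N),X(\cale)),$$
where $\cale$ ranges over all annulus systems. The next proof shows that the maximum exists.
\end{defrem}

\begin{lemma}\label{bounds}
For every simple manifold $N$ we have $\rk(N)\le\rho(N)\le\rk(N)+3\chibar(N)$.
\end{lemma}

\begin{proof}
The empty system gives the first inequality. Given any system $\cale$, choose for each orbit in $X(\cale)$ a boundary curve of an annulus representing it. These curves are disjoint, homotopically non-trivial and pairwise non-parallel on $\partial N$. A closed surface of genus $g\ge2$ contains at most $3g-3$ such curves, so there are at most $\frac32\chibar(\partial N)=3\chibar(N)$ orbits. Now apply (\ref{formula}).
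\end{proof}

\begin{lemma}\label{monotone}
Let $N$ be simple, with $\partial N\ne\emptyset$ or $\rk(N)\ge4$, and put $G=\pi_1(N)$. If $X\subset X^+$ are finite unions of orbits of axes of $G$, then $d(G,X)\le d(G,X^+)$.
\end{lemma}

\begin{proof}
Let $x$ be the axis of an element $c\ne1$, and let $g\in G_x$, so that $gc^kg^{-1}=c^l$ with $k,l\ne0$. Put $L=\langle g,c\rangle$. If $g$ and $c$ were independent in $H_1(L;\QQ)$, we would have $k=l$ and $\langle g,c^k\rangle\cong\ZZ^2$. So $\dim H_1(L;\QQ)\le1$, and $L$ is cyclic by Lemma \ref{cyclic}. In particular every non-trivial element of $G_x$ has axis $x$, and may play the role of $c$. Thus any two elements of $G_x$ generate a cyclic group, and the image of $G_x$ in $H_1(G;\FF_2)$ has dimension at most $1$.

This image depends only on the orbit of $x$. Adjoining an orbit to $X$ therefore raises the first term of (\ref{formula}) by $1$ and lowers the second by at most $1$.
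\end{proof}

\section{Positioning double curves}\label{position section}

In this section and the next, $Q$ is a simple manifold and $\Pi:\tQ\to Q$ is a two-sheeted covering with non-trivial deck transformation $\tau$.

\begin{lemma}\label{position}
Let $\cale$ be an annulus system in $Q$, and put $\tE=\Pi^{-1}(\cale)$. Any piece $R$ of $\tQ$ may be isotoped so that, with $F=\partial R$:
\begin{enumerate}[(1)]
\item $F$ meets $\tE$ transversally, in core curves of $\tE$;
\item each component of $R\cap\tau R\cap\tE$ contains a core curve of $\tE$; and
\item $F$ meets $\tau F$ transversally, in homotopically non-trivial curves.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $F$ and $\tE$ are $\pi_1$-injective and $\tQ$ is irreducible, the usual innermost disk argument achieves (1). Give each component of $\tE$ coordinates $(\theta,t)\in S^1\times[0,1]$, so that $\tau$ preserves $t$ and acts by $\theta\mapsto\theta+\pi$ on each invariant component. Let $s(\theta)$ be the piecewise linear function interpolating $\sin\theta$ at the multiples of $\pi/2$. After a further isotopy, the curves $c_i$ of $F\cap\tE$ are graphs $t=t_i+\varepsilon s(\theta)$, where the $t_i$ are all distinct and $\varepsilon$ is small compared with their differences.

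Now $R\cap\tE$ and $\tau R\cap\tE$ are unions of bands between graphs, and a band of one meets a band of the other either in a band or not at all. This gives (2). Moreover, $c_i\cap\tau F=c_i\cap\tau c_i$ is either empty or consists of two crossing points, which $\tau$ interchanges.

Make $F$ a product in the preimage of a bicollar of $\cale$. Then $F$ is transverse to $\tau F$ there, and general position makes it so elsewhere. Among all positions of $R$ which agree with this one near $\tE$ and have $F$ transverse to $\tau F$, choose one minimizing the number of components of $F\cap\tau F$. We show that (3) holds.

Suppose that a component $\gamma$ of $F\cap\tau F$ is homotopically trivial, so that it bounds disks in both $F$ and $\tau F$. Then $\tau\gamma\ne\gamma$, since otherwise $\Pi(\gamma)$ would represent an element of order $2$ in $\pi_1(Q)$. The curve $\gamma$ crosses each $c_i$ an even number of times. If it met $c_i$, it would therefore contain both points of $c_i\cap\tau F$, and would be $\tau$-invariant. So $\gamma$ misses $\tE$, and by (1) so do the two disks.

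Choose $\gamma$ so that the disk $\Delta\subset\tau F$ which it bounds satisfies $\Delta\cap F=\gamma$, and let $\Delta'\subset F$ be the other disk. The sphere $\Delta\cup\Delta'$ bounds a ball. This ball misses $\tE$ and $F-\Delta'$, because each of their components avoids the sphere and contains a homotopically non-trivial loop. Push $\Delta'$ across the ball and slightly beyond. This isotopy is supported away from $\tE$, and it replaces a slight enlargement of $\Delta'$ by a disk $\Delta_1$, close to $\Delta$ and disjoint from $\tau F$. We have $\Delta\cap\tau\Delta\subset\gamma\cap\tau\gamma=\emptyset$, so we may take $\Delta_1\cap\tau\Delta_1=\emptyset$. Thus $\gamma$ has been removed and no double curve has been created, contrary to minimality.
\end{proof}

\section{Pushing down an estimate from a two-sheeted covering}\label{pushing section}

\begin{proposition}\label{key}
Suppose that $A$ fills $Q$, and that $\partial Q\ne\emptyset$ or $\rk(Q)\ge4$. Let $R$ be a piece of $\tQ$ with $\partial R\ne\emptyset$ and $A\le\pi_1(R)$. Then
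$$\chibar(Q)\le\chibar(R)\quad\text{and}\quad\rho(Q)+\chibar(Q)\le\rho(R)+\chibar(R).$$
\end{proposition}

\begin{proof}
Choose an annulus system $\cale$ realizing $\rho(Q)$, and put $R$ and $F=\partial R$ in the position given by Lemma \ref{position}. Then $U=R\cap\tau R$ and $R\cup\tau R$ are compact $3$-manifolds, which cover $\Pi(U)$ and $\Pi(R)$ with degree $2$. Let $m$ be the number of components of $\Pi(U)$ with $\chibar>0$. We first show:

\begin{claim}\label{euler}
$0\le m\le\chibar(R)-\chibar(Q)$.
\end{claim}

By \ref{position}(3), cutting $F$ and $\tau F$ along $F\cap\tau F$ yields $\pi_1$-injective surfaces, none of which is a disk or a sphere. The boundaries of $U$ and $R\cup\tau R$ are assembled from these surfaces, and so contain no spheres. The same is then true of the boundaries of $\Pi(U)$ and $\Pi(R)$. Hence every component of $\Pi(U)$ has $\chibar\ge0$, so that $m\le\chibar(\Pi(U))$. Since $\Pi(R)$ holds $A$, Corollary \ref{fill} gives
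$$\chibar(Q)\le\chibar(\Pi(R))=\tfrac12\bigl(2\chibar(R)-\chibar(U)\bigr)=\chibar(R)-\chibar(\Pi(U))\le\chibar(R)-m.$$
This proves \ref{euler}. It remains to show that $\rho(Q)\le\rho(R)+m$.

By \ref{position}(1), the components of $R\cap\tE$ are properly embedded, $\pi_1$-injective annuli in $R$. Let $\cale_1$ be the union of those which are essential in $R$. Enlarge $\cale_1$ to an annulus system $\cale'$ in $R$ by adding every component of $R\cap\tau F$ which is an essential annulus in $R$ disjoint from $\cale_1$. Put
$$G=\pi_1(Q),\quad H=\pi_1(\tQ),\quad\Gamma=\pi_1(R),\quad X=X(\cale),\quad X'=X(\cale').$$
Thus $X'$ is a set of axes of $\Gamma$, and hence of $G$. We claim:

\begin{claim}\label{old axes}
$X\subset GX'$.
\end{claim}

By \ref{annuli}(b) there is a compact submanifold $R_1\subset R$, whose inclusion is a homotopy equivalence, such that $R_1\cap\tE\subset\cale_1$. The polyhedron $\Pi(R_1)$ holds $A$, and so is $\pi_1$-surjective by Corollary \ref{fill}. By \ref{annuli}(a) it meets every component $E$ of $\cale$. Hence some component of $\cale_1$ lies over $E$, and its core projects to a non-zero power of the core of $E$. This proves \ref{old axes}.

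Using \ref{annuli}(b) again, choose a compact submanifold $R_2\subset R$, whose inclusion is a homotopy equivalence, and which misses those components of $R\cap\tau F$ that are boundary-parallel annuli in $R$.

\begin{claim}\label{tori}
If a component $U_0$ of $U$ meets $R_2$ and has $\chi(U_0)=0$, then it is a $\pi_1$-injective solid torus containing a core curve of $\cale'$.
\end{claim}

The frontier of $U_0$ in $R$ consists of components of $R\cap\tau F$, which are $\pi_1$-injective and not simply connected. So $U_0$ is irreducible and $\pi_1$-injective. Its boundary is non-empty since $R\ne\tQ$, and it consists of tori, since it has no spheres and has Euler characteristic $0$. As $G$ contains no $\ZZ^2$, it follows that $U_0$ is a solid torus and that its frontier components are annuli.

If $U_0$ meets $\cale_1$, it contains a core curve of $\cale_1$ by \ref{position}(2). Suppose that it misses $\cale_1$. The connected set $R_2$ is not contained in $U_0$, since $\Gamma$ is not cyclic, so it meets a frontier annulus of $U_0$. By the choice of $R_2$ this annulus is essential, and it is therefore a component of $\cale'$. This proves \ref{tori}.

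\begin{claim}\label{generators}
$G$ is generated by $\Gamma$, the elements $g$ with $X'\cap gX'\ne\emptyset$, and at most $m$ further elements.
\end{claim}

Let $G$ act on the universal covering of $Q$, and let $\hR$ be the component of the preimage of $R$ whose stabilizer in $H$ is $\Gamma$. The translate $g\hR$ is a component of the preimage of $R$ if $g\in H$, and of the preimage of $\tau R$ if $g\notin H$. Let $\hR_2$ be the preimage of $R_2$ in $\hR$. By Corollary \ref{fill}, $\Pi(R_2)$ is $\pi_1$-surjective, so its preimage $\bigcup_{g\in G}g\hR_2$ is connected. Since the translates of $\hR_2$ form a locally finite family of closed sets, $G$ is generated by the elements $g$ with $\hR_2\cap g\hR_2\ne\emptyset$.

If such an element $g$ lies in $H$, it lies in $\Gamma$. Otherwise, choose a component $\hU_0$ of $\hR\cap g\hR$ that meets $\hR_2\cap g\hR_2$. It covers a component $U_0$ of $U$, and $g^{-1}\hU_0\subset\hR\cap g^{-1}\hR$ covers $\tau U_0$. Both $U_0$ and $\tau U_0$ meet $R_2$.

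Suppose that $\chi(U_0)=0$. By \ref{tori}, the stabilizer $J$ of $\hU_0$ in $H$ is an infinite cyclic subgroup of $\Gamma$ whose axis $x$ lies in $X'$. The stabilizer of $g^{-1}\hU_0$ in $H$ is $g^{-1}Jg$, so \ref{tori} applied to $\tau U_0$ gives $g^{-1}x\in X'$. Thus $X'\cap gX'\ne\emptyset$.

Suppose instead that $\chi(U_0)<0$. The component $U_0$ determines the double coset $\Gamma g\Gamma$. Indeed, $U_0$ determines its lift $\hU_0\subset\hR$ up to the action of $\Gamma$; the lift determines the component $g\hR$ of the preimage of $\tau R$ containing it; and this component determines the coset $g\Gamma\subset G-H$. Likewise $\tau U_0$ determines $\Gamma g^{-1}\Gamma$. So, together with $\Gamma$, one generator suffices for each of the $m$ possible pairs $\{U_0,\tau U_0\}$. This proves \ref{generators}.

Finally, consider the restriction map $D(G,GX')\to D(\Gamma,X')$, and let $(\phi,u)$ lie in its kernel. Then $u(gx)=\phi(g)$ for all $x\in X'$ and $g\in G$. Hence $u$ is determined by $\phi$, and $\phi(g)=0$ whenever $X'\cap gX'\ne\emptyset$. Also $\phi(\Gamma)=0$. By \ref{generators} the kernel has dimension at most $m$. Using \ref{old axes} and Lemma \ref{monotone}, we conclude that
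$$\rho(Q)=d(G,X)\le d(G,GX')\le d(\Gamma,X')+m\le\rho(R)+m,$$
as required.
\end{proof}

\section{The tower and the main theorem}\label{tower section}

We present the tower as an induction on the following complexity.

\begin{definitions}
An {\it envelope} of a simple manifold $N$ is an irreducible $3$-manifold $M\supset N$, without boundary, such that $\pi_1(N)\to\pi_1(M)$ is an isomorphism. One example is obtained by attaching an open collar to $\partial N$.

Let $A\le\pi_1(N)$. Consider simplicial maps $f:K\to M$, from a finite connected complex to a triangulated envelope of $N$, which take $\pi_1(K)$ isomorphically onto a conjugate of $A$. Such maps exist because $A$ is finitely presented, by \ref{classical}(b). Let $\sigma(N,A)\ge0$ be the least value of $\#K-\#f(K)$, where $\#$ counts simplices.
\end{definitions}

\begin{lemma}\label{descent}
Suppose that $A$ fills a simple manifold $Q$, and that $R$ is a piece of a two-sheeted covering of $Q$ with $A\le\pi_1(R)$. Then $\sigma(R,A)<\sigma(Q,A)$.
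\end{lemma}

\begin{proof}
Let $f:K\to M$ realize $\sigma(Q,A)$. We first show that $f(K)$ is $\pi_1$-surjective in $M$. By Lemma \ref{compress}, applied to a regular neighborhood of $f(K)$, there is a piece $T$ of $M$ carrying $A$ such that $f(K)$ carries $\pi_1(T)$. Since $A$ fills $Q$, it is enough to isotope $T$ into $\inter Q$.

Let $W$ be a component of $\overline{M-Q}$. It is irreducible, since $\partial Q$ is incompressible in $M$. As $\pi_1(Q)=\pi_1(M)$, van Kampen's theorem shows that $\partial W$ is connected and that $\pi_1(\partial W)\to\pi_1(W)$ is an isomorphism. So $W$ deformation retracts to $\partial W$; in particular, $W$ is non-compact. Isotope $\partial T$ to meet $\partial Q$ transversally in homotopically non-trivial curves. By \ref{classical}(d), each component of $\partial T\cap W$ is then parallel into $\partial W$. Pushing these components across $\partial Q$, innermost first, we obtain $\partial T\subset\inter Q$. The compact set $T$ contains no $W$, so $T\subset\inter Q$, as required.

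Now let $M'\to M$ be the covering defined by the proper subgroup $\pi_1(R)$. Since $R$ is embedded in a two-sheeted covering of $M$, it lifts to an embedded copy in $M'$, and $M'$ is an envelope of $R$ by \ref{classical}(a). Lift the triangulation to $M'$, and lift $f$ to a map $f':K\to M'$ taking $\pi_1(K)$ onto $A$. The projection $f'(K)\to f(K)$ is a simplicial surjection, injective on each simplex. It is not an isomorphism, because the $\pi_1$-surjective complex $f(K)$ does not lift to $M'$. Hence $\#f'(K)>\#f(K)$.
\end{proof}

\begin{proposition}\label{bounded}
Suppose that $A$ fills a simple manifold $N$ with $\partial N\ne\emptyset$, and put $\eta=\rk(A)$. Then
$$\chibar(N)\le\eta-1\quad\text{and}\quad\rho(N)+\chibar(N)\le5\eta-4.$$
\end{proposition}

\begin{proof}
We use induction on $\sigma(N,A)$. If $\rk(N)\le\eta$, then
$$\chibar(N)=\rk(N)-1-\dim H_2(N;\FF_2)\le\eta-1,$$
and Lemma \ref{bounds} gives $\rho(N)+\chibar(N)\le\eta+4(\eta-1)=5\eta-4$.

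If $\rk(N)>\eta$, then $A$ lies in the group of a two-sheeted covering of $N$. By Lemma \ref{exists}, $A$ fills a piece $R$ of this covering, and $\partial R\ne\emptyset$ because the covering is not closed. By Lemma \ref{descent} and induction, both inequalities hold for $R$. By Proposition \ref{key} they hold for $N$.
\end{proof}

The following result was stated in the introduction as Theorem B, and was shown there to imply Theorem A.

\begin{theorem}\label{main}
Let $A$ be a finitely generated, freely indecomposable subgroup of the fundamental group of a simple $3$-manifold $Y$, and put $\eta=\rk(A)$. If $Y$ is closed, assume that $\rk(Y)\ge\max(3,5\eta-2)$. Then $A$ is carried by a piece $Z$ of $Y$ such that $\partial Z\ne\emptyset$ and
$$1\le\chibar(Z)\le\eta-1,\qquad\rk(Z)\le5\eta-4-\chibar(Z).$$
\end{theorem}

\begin{proof}
By Lemma \ref{exists}, $Y$ has a piece $Z$ which carries $A$ and is filled by $A$. If $\partial Z\ne\emptyset$, then $\chibar(Z)\ge1$, and the other inequalities follow from Proposition \ref{bounded} and Lemma \ref{bounds}.

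It remains to exclude the possibility that $Y$ is closed and filled by $A$. In that situation $\eta\ge2$, for otherwise Lemma \ref{cyclic} would show that $A$ is trivial or infinite cyclic. Among all closed simple manifolds $N_0$ with $\rk(N_0)\ge5\eta-2$, and all filling copies of $A$ in $\pi_1(N_0)$, choose a pair minimizing $\sigma(N_0,A)$.

Since $\rk(N_0)\ge\eta+2$, some surjection $\pi_1(N_0)\to(\ZZ/2\ZZ)^2$ kills $A$. Factor the associated covering into two-sheeted coverings $N_2\to N_1\to N_0$. The restriction map $H^1(N_0;\FF_2)\to H^1(N_1;\FF_2)$ has one-dimensional kernel. Together with Lemma \ref{growth}, this gives
$$\rk(N_1)\ge5\eta-3\ge7,\qquad\rk(N_2)\ge2\rk(N_0)-3\ge5\eta-2.$$

Let $i\in\{0,1\}$, and suppose that $A$ fills $N_i$ but not $N_{i+1}$. By Lemma \ref{exists}, $A$ fills a piece $R$ of $N_{i+1}$, and necessarily $\partial R\ne\emptyset$. Propositions \ref{key} and \ref{bounded} give
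$$\rk(N_i)\le\rho(N_i)\le\rho(R)+\chibar(R)\le5\eta-4,$$
which is false. Hence $A$ fills $N_1$, and then $N_2$. Two applications of Lemma \ref{descent}, each with the whole covering as the piece, now give $\sigma(N_2,A)<\sigma(N_0,A)$. This contradicts the choice of $N_0$.
\end{proof}

\end{document}
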